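\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the approximate\\ $2k$--$\frac k2$ theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besomi, Pavez-Sign\'e and Stein showed that a large dense graph with minimum
degree slightly above $\frac k2$ and maximum degree slightly above $2k$ contains
all $k$-edge trees of maximum degree at most $k^{1/67}$. We give a short,
self-contained proof of their theorem.

The proof rests on one greedy procedure, which is run twice. It needs neither the
regularity lemma nor matchings. It also raises the exponent to $\frac1{12}$ and
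makes the dependence between the parameters polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

Many questions in extremal graph theory ask how large the degrees of a graph must
be before it contains every tree of a given size. For trees with $k$ edges,
minimum degree $k$ is enough, since the tree can then be embedded one vertex at a
time. Erd\H os and S\'os conjectured that average degree above $k-1$ is also
enough. This was proved in 2026 by an argument found by GPT-6 Astra;
see~\cite{RS,Wood}.

A minimum degree only slightly above $\frac k2$ suffices for large
\emph{spanning} trees whose degrees are not too high, by a theorem of Koml\'os,
S\'ark\"ozy and Szemer\'edi~\cite{KSS}. It does not suffice in general, as the
host graph may be a union of small cliques. Havet, Reed, Stein and
Wood~\cite{HRSW} proposed to exclude such examples by asking for one vertex of
large degree. Following them, Besomi, Pavez-Sign\'e and Stein conjectured that
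minimum degree $\frac k2$ and maximum degree $2k$ force all $k$-edge trees, and
proved the following.

\begin{theorem}[Besomi, Pavez-Sign\'e and Stein {\cite[Theorem 1.5]{BPS}}]
\label{thm:BPS}
Given $\delta>0$, there is an $n_0$ with this property. Whenever $n\ge n_0$ and
$n\ge k\ge\delta n$, each $k$-edge tree $T$ with $\Delta(T)\le k^{1/67}$ embeds
in each $n$-vertex graph $G$ with $\delta(G)\ge(1+\delta)\frac k2$ and
$\Delta(G)\ge2(1+\delta)k$.
\end{theorem}

The proof in~\cite{BPS} applies the regularity lemma and develops separate
embedding theorems for bipartite and nonbipartite components of the reduced
graph. In the nonbipartite case it fills a matching of regular pairs, using odd
cycles to keep the pairs balanced. The same authors later used these tools for
other combinations of degrees~\cite{BPS2}. For trees of constant maximum degree,
Pokrovskiy, Versteegen and Williams~\cite{PVW} removed the condition
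$k\ge\delta n$, by a reduction to the dense results of~\cite{BPS}. The exact
conjecture fails for a tree of linear maximum degree, as Hyde and Reed~\cite{HR}
showed.

The theorem on spanning trees has proofs that avoid regularity~\cite{CLNS,KM},
but we know of no earlier such proof of Theorem~\ref{thm:BPS}. Here we give a
short one, whose only outside ingredient is Chernoff's bound. It yields a
somewhat stronger statement.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1]$, let $k\ge(20/\delta)^{300}$ and let $n\ge k\ge\delta n$.
Then each $k$-edge tree $T$ with $\Delta(T)\le k^{1/12}$ embeds in each
$n$-vertex graph $G$ with $\delta(G)\ge(1+\delta)\frac k2$ and
$\Delta(G)\ge2(1+\delta)k$.
\end{theorem}

Theorem~\ref{thm:BPS} follows with
$n_0=\lceil\delta^{-1}(20/\delta)^{300}\rceil$; for $\delta>1$ it is vacuous.

Section~\ref{sec:outline} describes the argument and what it takes from earlier
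work. Sections~\ref{sec:prelim}--\ref{sec:key} provide the tools, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Outline of the argument}\label{sec:outline}

We ignore small error terms in this section. Let $x$ be a vertex of maximum
degree. We split $G-x$ into parts that have no sparse cuts and still have minimum
degree above $\frac k2$. We map a central vertex $z$ of $T$ to $x$, and divide
$T-z$ into three forests with $|F_3|\le|F_2|\le|F_1|\le\frac k2$. Any part can
take any one of these forests. So only two situations need work: we must embed
$T-z$ into a part with $2k$ neighbours of $x$, or $F_2\cup F_3$ into a part with
$k$ neighbours of $x$.

We try to do this greedily, putting one small piece after another into any dense
unused subgraph nearby. Suppose this gets stuck, and let $U$ be the set of used
vertices. Then the unused vertices nearby have almost all their neighbours in
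$U$. Since $|U|\le k$ and degrees exceed $\frac k2$, \emph{any two of these
vertices have many common neighbours}. So we start again, in the bipartite graph
between these vertices and $U$. There the same procedure cannot get stuck unless
it runs out of room. A short count shows that, after a small adjustment of the
two sides, there is room either for all of $T$ or for $F_2\cup F_3$.

Several ideas come from~\cite{BPS}: placing $z$ on $x$, the three forests and the
colouring of $F_2\cup F_3$ (Lemma~4.4 and Case~2c of Lemma~7.3 there), moving a
piece by means of its first few levels, and restarting after a failed attempt
inside a ball (Proposition~6.3 there). Cutting a tree into small pieces appears
already in~\cite{AKS}, and reserving random sets for connections is also
standard, see for instance~\cite{AKrS}. Graphs without sparse cuts were used by
Conlon, Fox and Sudakov~\cite{CFS}, and for tree embeddings in~\cite{Pok,PVW}.

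The saving comes from the use made of $U$. The proof in~\cite{BPS} embeds all of
$T$ in any nonbipartite component with slightly more than $k$ vertices, and so
has to be able to fill such a component almost completely. We never need such a
result. This is why arbitrary dense subgraphs can replace regular pairs, and why
matchings and odd cycles do not appear.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|H|$ for the order of a graph $H$, $\deg(v,X)$ for the number of
neighbours of $v$ in $X$, and $e(X,Y)$ for the number of edges between disjoint
sets $X$ and $Y$.

A \emph{rooted forest} $F$ has one root in each component. A vertex is
\emph{even} or \emph{odd} according to its distance from its root. No vertex
counts as its own descendant. A \emph{partial embedding} of $F$ is an embedding
of an induced subforest that contains all roots, and contains the parent of each
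of its other vertices. If $\delta(H)\ge|F|$, then any injective map from the
roots of $F$ to $V(H)$ extends, vertex by vertex, to an embedding of $F$.

Chernoff's bound (see~\cite[Theorem 2.1]{JLR}) says that a binomial random
variable with mean $\mu$ is at most $\mu/2$ with probability at most
$e^{-\mu/8}$.

\subsection{Constants}

From now on, $\delta$, $k$ and $n$ are as in Theorem~\ref{thm:main}. Set
$\gamma:=\delta/20$ and $D:=k^{1/12}$. Then $\gamma\le\frac1{20}$ and
$D\ge\gamma^{-25}$, and we have
\begin{equation}\label{eq:const}
20\gamma n\le k\le n
\qquad\text{and}\qquad
7\gamma^{-3}D^{11}<\gamma^{20}k .
\end{equation}
We call a rooted forest \emph{admissible} if it has at most $k+1$ vertices, at
most $D^2$ roots, and maximum degree at most $D$.

\section{Two ways of cutting a tree}\label{sec:trees}

\subsection{Small pieces}

The first lemma prepares a forest for the greedy procedure. It will matter that
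all pieces hang from even vertices.

\begin{lemma}\label{lem:pieces}
The non-root vertices of an admissible forest can be partitioned into
\emph{pieces} $P_1,\dots,P_m$, where $m\le3\gamma^{-3}D^2$, so that the following
holds for each $j$. We have $|P_j|\le\gamma^3k$, and there is an even vertex
$s_j$, which is a root or lies in an earlier piece, such that every vertex of
$P_j$ has its parent in $P_j\cup\{s_j\}$.
\end{lemma}

\begin{proof}
Let $t:=\gamma^3k/(2D^2)\ge1$. While some even vertex has at least $t$
descendants, choose such a vertex $s$ farthest from its root, make its
descendants a piece, and delete them. The vertex $s$ has at most $D^2$ children
and grandchildren in total, and each grandchild has fewer than $t$ descendants.
So the piece has at most $D^2(1+t)\le\gamma^3k$ vertices. At the end, make the
remaining descendants of each root a piece. This gives at most
$k/t+D^2\le3\gamma^{-3}D^2$ pieces, which we list in reverse order of creation.
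\end{proof}

\subsection{Three forests}

The second lemma provides the vertex that we try to map to a vertex of maximum
degree.

\begin{lemma}\label{lem:three}
Every $k$-edge tree $T$ has a vertex $z$ such that the components of $T-z$ can be
grouped into three possibly empty forests with
$|F_3|\le|F_2|\le|F_1|\le\frac{k+1}2$. Moreover, $F_2\cup F_3$ has a proper
red--blue colouring with at most $|F_1|$ red and at most $\frac k2$ blue
vertices.
\end{lemma}

\begin{proof}
Choose $z$ so that the largest component of $T-z$ is as small as possible. This
component has at most $\frac{k+1}2$ vertices, as otherwise the neighbour of $z$
in it would be a better choice. Start with one group for each component. While
there are four or more groups, merge the two smallest, which together have at
most $\frac k2$ vertices. This gives $F_1,F_2,F_3$.

Fix bipartitions of $F_2$ and $F_3$. Give one colour to the larger class of $F_2$
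and the smaller class of $F_3$, and the other colour to the rest. Each colour is
used at most $|F_2|+\frac12|F_3|\le\frac k2$ times. The rarer one, which we call
red, is used at most $\frac12(|F_2|+|F_3|)\le|F_1|$ times.
\end{proof}

\section{Splitting the host graph}\label{sec:host}

\subsection{Removing sparse cuts}

A \emph{sparse cut} of a graph is a partition of its vertices into two sets, each
of size greater than $\gamma k$, with at most $\gamma^4k^2$ edges between them.

\begin{lemma}\label{lem:parts}
Let $H$ be a graph with $|H|\le n$ and $\delta(H)\ge(\frac12+9\gamma)k$. Then all
but at most $\gamma k$ vertices of $H$ can be covered by at most $1/\gamma$
vertex-disjoint subgraphs, each having minimum degree at least
$(\frac12+8\gamma)k$ and no sparse cut.
\end{lemma}

\begin{proof}
Start with the family $\{H\}$, and repeat the following step while some member
$C$ has a sparse cut. Delete the vertices of $C$ with more than $\gamma^2k$
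neighbours across the cut; there are at most $2\gamma^2k<\gamma k$ of them. Then
replace $C$ by the two nonempty graphs induced by what is left of the two sides.

After $s$ steps the family has $s+1$ members, at most $2s\gamma^2k$ vertices have
been deleted, and every other vertex has lost at most $3s\gamma^2k$ neighbours.
For $s\le\frac1{3\gamma}$ both losses are at most $\gamma k$. In particular each
member then has more than $\frac k2$ vertices, so
$s+1<2n/k\le\frac1{10\gamma}$. Hence the process stops before $s$ reaches
$\lfloor\frac1{3\gamma}\rfloor$, and the final family is as required.
\end{proof}

\subsection{Growing balls}

We now define which vertices count as near a given vertex, by iterating robust
neighbourhoods in the sense of~\cite{KOT}.

\begin{definition}[Ball]
For a vertex $v$ of a graph $H$, let
\[
S_1(v):=N(v),\qquad
S_{i+1}(v):=\{w\in V(H):\deg(w,S_i(v))\ge\gamma^7k\}.
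\]
The \emph{ball} of $v$ in $H$ is $B(v):=S_1(v)\cup\dots\cup S_{10}(v)$.
\end{definition}

The next proof adapts the usual argument bounding the diameter of a graph in
terms of its minimum degree (see~\cite{EPPT} and~\cite[Lemma 6.2]{BPS}): every
three steps, a ball gains almost a whole neighbourhood.

\begin{lemma}\label{lem:ball}
Let $C$ be a graph with $|C|\le n$, with $\delta(C)\ge(\frac12+8\gamma)k$ and
without sparse cuts, and let $v\in V(C)$. Then $B(v)$ misses at most $\gamma k$
vertices of $C$, or $|B(v)|\ge(2+28\gamma)k$.
\end{lemma}

\begin{proof}
Write $V:=V(C)$ and $B_j:=S_1(v)\cup\dots\cup S_j(v)$, and suppose that
$|V\setminus B_{10}|>\gamma k$. Let $1\le j\le9$. By definition, a vertex outside
$B_{j+1}$ has fewer than $9\gamma^7k$ neighbours in $B_j$. Thus
\begin{equation}\label{eq:skip}
e(B_j,V\setminus B_{j+1})\le9\gamma^7kn\le\tfrac12\gamma^6k^2 .
\end{equation}
Both $B_j$ and $V\setminus B_j$ have more than $\gamma k$ vertices, so more than
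$\gamma^4k^2$ edges join them. By~\eqref{eq:skip}, at least half of these edges
end in $B_{j+1}\setminus B_j$, and so
\begin{equation}\label{eq:layer}
|B_{j+1}\setminus B_j|\ge\frac{\gamma^4k^2}{2n}\ge10\gamma^5k .
\end{equation}

Now let $i\in\{1,4,7\}$. By~\eqref{eq:layer} for $j=i+1$ and~\eqref{eq:skip} for
$j=i+2$, some $w\in B_{i+2}\setminus B_{i+1}$ has at most $\gamma k/20$
neighbours outside $B_{i+3}$. It also has fewer than $9\gamma^7k$ neighbours in
$B_i$. Hence $|B_{i+3}\setminus B_i|\ge(\frac12+7\gamma)k$. Adding these three
bounds to $|B_1|\ge\delta(C)$ gives $|B_{10}|\ge(2+28\gamma)k$.
\end{proof}

\section{The greedy embedding lemma}\label{sec:key}

The following lemma describes what we find when the greedy procedure fails. It
assumes nothing about the degrees of the host graph.

\begin{lemma}[Greedy embedding lemma]\label{lem:key}
Let $H$ be a graph with $|H|\le n$, and let $F$ be an admissible forest. Let
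$\phi_0$ be an injective map from the roots of $F$ to $V(H)$ that does not extend
to an embedding of $F$. Then there are a partial embedding $\phi$ extending
$\phi_0$, a vertex $v$ that is the image under $\phi$ of an even vertex, and a
set $U$ consisting of the image of $\phi$ and at most $\gamma k$ other vertices
of $H$, such that
\begin{equation}\label{eq:stuck}
\text{at most $\gamma k$ vertices of $B(v)\setminus U$ have more than $\gamma k$
neighbours outside $U$.}
\end{equation}
\end{lemma}

\begin{proof}
We assume that~\eqref{eq:stuck} fails for all such $\phi$, $v$ and $U$, and
extend $\phi_0$ to all of $F$.

We first reserve a set $Q\subseteq V(H)$ with $|Q|\le\gamma k$ such that
\begin{equation}\label{eq:Q}
\deg(w,S_i(v)\cap Q)\ge2\gamma^{10}n
\quad\text{for all $v\in V(H)$, $1\le i\le9$ and $w\in S_{i+1}(v)$.}
\end{equation}
To find it, put each vertex into $Q$ independently with probability $\gamma^2$.
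The expected size of $Q$ is at most $\gamma k/20$, so $|Q|>\gamma k$ has
probability at most $\frac1{20}$. Each degree in~\eqref{eq:Q} is binomial with
mean at least $\gamma^9k\ge20\gamma^{10}n$. By Chernoff's bound, \eqref{eq:Q}
fails with probability at most
$9n^2e^{-\gamma^9k/8}\le9k^4e^{-\sqrt k/8}<\frac12$. So $Q$ exists.

We embed the pieces from Lemma~\ref{lem:pieces} in order, using at most $2D^9$
vertices of $Q$ for each. Counting the roots too, the number of occupied vertices
of $Q$ is then always at most
\begin{equation}\label{eq:Qused}
D^2+3\gamma^{-3}D^2\cdot2D^9<\gamma^{20}k,
\end{equation}
by~\eqref{eq:const}. Let $\phi$ be the current partial embedding and let $P_j$ be
the next piece. Put $v:=\phi(s_j)$, and let $U$ be the union of $Q$ and the image
of $\phi$.

\medskip\noindent\textbf{Step 1: Finding free space.}
As~\eqref{eq:stuck} fails, there are $\ell\le10$ and a set
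$A\subseteq S_\ell(v)\setminus U$ of at least $\gamma k/10$ vertices, each with
more than $\gamma k$ neighbours outside $U$. So at least
$\gamma^2k^2/20\ge\gamma^3kn$ edges of $H-U$ meet $A$. From the graph formed by
these edges, repeatedly delete vertices of degree less than $\gamma^3k$. This
removes fewer than $\gamma^3kn$ edges, and so leaves a nonempty graph
$K\subseteq H-U$ with $\delta(K)\ge\gamma^3k$. Since every edge of $K$ meets $A$,
the set $W_\ell:=V(K)\cap A$ has at least $\gamma^3k$ vertices.

\medskip\noindent\textbf{Step 2: Connecting it to $v$.}
For $i=\ell-1,\dots,1$ in turn, let
\[
W_i:=\{u\in S_i(v)\cap Q:\deg(u,W_{i+1})\ge\gamma^{10}|W_{i+1}|\}.
\]
Since $W_{i+1}\subseteq S_{i+1}(v)$, it follows from~\eqref{eq:Q} that
\[
2\gamma^{10}n|W_{i+1}|
\le\sum_{u\in S_i(v)\cap Q}\deg(u,W_{i+1})
\le|W_i||W_{i+1}|+\gamma^{10}n|W_{i+1}| ,
\]
and so $|W_i|\ge\gamma^{10}n\ge\gamma^{10}k$. Set $W_0:=\{v\}$, and recall that
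$W_1\subseteq N(v)$. Then, for $1\le i\le\ell$, every vertex of $W_{i-1}$ has at
least $\gamma^{20}k$ neighbours in $W_i$.

\medskip\noindent\textbf{Step 3: Embedding the piece.}
For $i=1,\dots,\ell$, map the at most $D^i$ vertices of $P_j$ at distance $i$
from $s_j$ into $W_i$, each to an unoccupied neighbour of the image of its
parent. For $i<\ell$ this is possible by~\eqref{eq:Qused}. For $i=\ell$ it is
possible because $W_\ell$ avoids $U$ and $D^{10}<\gamma^{20}k$. Embed the rest of
$P_j$ vertex by vertex in $K$, which we can do since $K$ avoids $U$ and
$\delta(K)\ge|P_j|$. We have used at most $D+\dots+D^9\le2D^9$ vertices of $Q$,
as promised.
\end{proof}

In the following bipartite setting, the obstruction~\eqref{eq:stuck} cannot
occur.

\begin{corollary}\label{cor:bip}
Let $X$ and $Y$ be disjoint vertex sets in a graph of order at most $n$, with
$|Y|\le(1+\gamma)k$ and $\deg(u,Y)\ge(\frac12+3\gamma)k$ for all $u\in X$. Let
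$F$ be an admissible forest with at most $|X|-3\gamma k$ even vertices and at
most $\frac{k+1}2$ odd vertices. Then every injective map from the roots of $F$
to $X$ extends to an embedding of $F$ into $X\cup Y$.

In particular, if $|X|\ge(1+3\gamma)k$, then every $k$-edge tree of maximum
degree at most $D$ embeds into $X\cup Y$.
\end{corollary}

\begin{proof}
Otherwise, apply Lemma~\ref{lem:key} to the bipartite graph between $X$ and $Y$,
obtaining $\phi$, $v$ and $U$. The map $\phi$ sends even vertices to $X$ and odd
vertices to $Y$. Hence $v\in X$, $|X\setminus U|\ge2\gamma k$ and
$|Y\cap U|\le\frac{k+1}2+\gamma k$. By the last bound, every vertex of $X$ has
more than $\gamma k$ neighbours outside $U$. Moreover, every vertex of $X$ shares
at least $(1+6\gamma)k-|Y|\ge5\gamma k$ neighbours with $v$, so
$X\subseteq S_2(v)\subseteq B(v)$. This contradicts~\eqref{eq:stuck}.

For the last assertion, root the tree in its larger bipartition class.
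\end{proof}

\section{Embedding the tree: the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $G$ and $T$ be as in the theorem, and suppose that $T$ does not embed in $G$.
Let $x$ be a vertex of degree at least $(2+40\gamma)k$, and take $z,F_1,F_2,F_3$
from Lemma~\ref{lem:three}. Root the components of $T-z$ at the neighbours of
$z$; there are at most $D$ of these.

\medskip\noindent\textbf{Step 1: Reducing to one part.}
Since $\delta(G)\ge(\frac12+10\gamma)k$, we can apply Lemma~\ref{lem:parts} to
$G-x$. Call the resulting subgraphs \emph{parts}, and call a part \emph{good} if
it contains at least $D$ neighbours of $x$. Together, the good parts contain at
least $\deg(x)-\gamma k-D/\gamma\ge(2+38\gamma)k$ neighbours of $x$.

Parts have minimum degree at least $|F_1|$. So any one of $F_1,F_2,F_3$ embeds in
any good part with its roots in $N(x)$. As $z$ can be mapped to $x$, there are
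therefore at most two good parts. Let $C$ be one with the most neighbours of $x$,
and let $N:=N(x)\cap V(C)$.
\begin{itemize}
\item If $C$ is the only good part, then $|N|\ge(2+38\gamma)k$, and we set
$F:=T-z$.
\item Otherwise $|N|\ge(1+19\gamma)k$. The other good part can take $F_1$, and we
set $F:=F_2\cup F_3$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:no}
\text{$F$ has no embedding in $C$ with all roots in $N$.}
\end{equation}
From now on, all degrees and balls are taken in $C$.

\medskip\noindent\textbf{Step 2: The first attempt.}
Map the roots of $F$ injectively to $N$. By~\eqref{eq:no} and
Lemma~\ref{lem:key}, there are $v\in V(C)$ and $U\subseteq V(C)$ that
satisfy~\eqref{eq:stuck}, with $|U|\le|F|+\gamma k\le(1+\gamma)k$. We keep $U$
and discard the partial embedding. Let $Z$ be the set of vertices of $C$ with at
most $3\gamma k$ neighbours outside $U$, and let $I:=Z\setminus U$. Then
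\begin{equation}\label{eq:Z}
\deg(u,U)\ge(\tfrac12+5\gamma)k\quad\text{for all $u\in Z$.}
\end{equation}
Since $T$ does not embed in $C$, Corollary~\ref{cor:bip} with $Y:=U\setminus X$
shows that
\begin{equation}\label{eq:small}
\text{if $X\subseteq Z$ and $\deg(u,X\cap U)\le\gamma k$ for all $u\in X$, then
$|X|<(1+3\gamma)k$.}
\end{equation}
In particular, $|I|<(1+3\gamma)k$. By~\eqref{eq:stuck}, at most $\gamma k$
vertices of $B(v)$ lie outside $U\cup I$, so $|B(v)|<(2+5\gamma)k$. By
Lemma~\ref{lem:ball}, $B(v)$ then misses at most $\gamma k$ vertices of $C$.
Therefore
\begin{equation}\label{eq:cover}
|V(C)\setminus(U\cup I)|\le2\gamma k .
\end{equation}
It follows that $|N|\le|C|<(2+6\gamma)k$. So there are two good parts, and
$F=F_2\cup F_3$.

\medskip\noindent\textbf{Step 3: Two kinds of neighbours of $x$.}
We now have $|U|\le k-|F_1|+\gamma k$, so~\eqref{eq:cover} gives
\begin{equation}\label{eq:red}
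|N\cap I|\ge|N|-|U|-2\gamma k\ge|F_1|+16\gamma k .
\end{equation}
Next, let $N':=\{u\in N:\deg(u,Z)\le\gamma k\}$. A vertex of $N'$ has at most
$\gamma k$ neighbours in $I$, and hence, by~\eqref{eq:cover}, at most $3\gamma k$
outside $U$. Thus $N'\subseteq Z$, and~\eqref{eq:small} applies to $N'$.
Consequently,
\begin{equation}\label{eq:blue}
|N\setminus N'|\ge16\gamma k .
\end{equation}

\medskip\noindent\textbf{Step 4: The second attempt.}
Colour $F$ as in Lemma~\ref{lem:three}. Map the red roots to $N\cap I$, the blue
roots to $N\setminus N'$, and each child of a blue root to a neighbour in $Z$ of
the image of its parent. These are at most $D^2<\gamma k$ vertices. Each has at
least $\gamma k$ possible images, by~\eqref{eq:red}, \eqref{eq:blue} and the
definition of $N'$. So the images can be chosen distinct; let $M$ be the set they
form.

Delete the blue roots from $F$ and make their children roots. This gives an
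admissible forest $F^*$, whose roots are all red and are already mapped onto a
set $R\subseteq M\cap Z$. Thus $F^*$ has at most $|F_1|$ even vertices and at
most $\frac k2$ odd vertices. Set
\[
X:=(I\setminus M)\cup R\qquad\text{and}\qquad Y:=U\setminus M .
\]
These sets are disjoint and avoid the images of the blue roots. We have
$|Y|\le(1+\gamma)k$, and $|X|\ge|F_1|+15\gamma k$ by~\eqref{eq:red}. As
$X\subseteq Z$, every vertex of $X$ has at least $(\frac12+4\gamma)k$ neighbours
in $Y$, by~\eqref{eq:Z}. So Corollary~\ref{cor:bip} embeds $F^*$ into $X\cup Y$
with the given images of its roots. Together with the blue roots, this is an
embedding of $F$ in $C$ with all roots in $N$. This contradicts~\eqref{eq:no},
and proves the theorem.\qed

\section{Concluding remarks}

\subsection{Sparser host graphs}

Because the bound on $k$ in Theorem~\ref{thm:main} is polynomial in $1/\delta$,
we may take $\delta=20k^{-1/300}$ once $k\ge20^{300}$. So the conclusion holds
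for all graphs $G$ with
\[
|G|\le\tfrac1{20}k^{301/300},\qquad
\delta(G)\ge\tfrac k2+10k^{299/300},\qquad
\Delta(G)\ge2k+40k^{299/300}.
\]
We have not tried to optimise these exponents, or the exponent $\frac1{12}$.

\subsection{Other degree conditions}

The key lemma of~\cite{BPS} covers more situations than Theorem~\ref{thm:BPS}
needs, and we do not reprove it or its other consequences. One of these is an
approximate version of the $\frac23$-conjecture of~\cite{HRSW}. There the host
graph may be barely larger than the tree, whereas our second attempt depends on
the first one leaving many vertices unused.

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi.
On a conjecture of Loebl. In \emph{Graph Theory, Combinatorics, and Algorithms},
Wiley, 1995, 1135--1146.

\bibitem{AKrS} N.~Alon, M.~Krivelevich and B.~Sudakov.
Embedding nearly-spanning bounded degree trees.
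\emph{Combinatorica} 27 (2007), 629--644.

\bibitem{BPS} G.~Besomi, M.~Pavez-Sign\'e and M.~Stein.
Degree conditions for embedding trees.
\emph{SIAM J. Discrete Math.} 33 (2019), 1521--1555. arXiv:1805.07338.

\bibitem{BPS2} G.~Besomi, M.~Pavez-Sign\'e and M.~Stein.
Maximum and minimum degree conditions for embedding trees.
\emph{SIAM J. Discrete Math.} 34 (2020), 2108--2123. arXiv:1808.09934.

\bibitem{CFS} D.~Conlon, J.~Fox and B.~Sudakov.
Cycle packing. \emph{Random Structures Algorithms} 45 (2014), 608--626.

\bibitem{CLNS} B.~Csaba, I.~Levitt, J.~Nagy-Gy\"orgy and E.~Szemer\'edi.
Tight bounds for embedding bounded degree trees. In \emph{Fete of Combinatorics
and Computer Science}, Springer, 2010, 95--137.

\bibitem{EPPT} P.~Erd\H os, J.~Pach, R.~Pollack and Zs.~Tuza.
Radius, diameter, and minimum degree.
\emph{J. Combin. Theory Ser. B} 47 (1989), 73--79.

\bibitem{HRSW} F.~Havet, B.~Reed, M.~Stein and D.~R.~Wood.
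A variant of the Erd\H os--S\'os conjecture.
\emph{J. Graph Theory} 94 (2020), 131--158.

\bibitem{HR} J.~Hyde and B.~Reed.
Graphs of minimum degree at least $\lfloor d/2\rfloor$ and large enough maximum
degree embed every tree with $d$ vertices.
\emph{Procedia Comput. Sci.} 223 (2023), 217--222.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{KM} A.~Kathapurkar and R.~Montgomery.
Spanning trees in dense directed graphs.
\emph{J. Combin. Theory Ser. B} 156 (2022), 223--249.

\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi.
Spanning trees in dense graphs.
\emph{Combin. Probab. Comput.} 10 (2001), 397--416.

\bibitem{KOT} D.~K\"uhn, D.~Osthus and A.~Treglown.
Hamiltonian degree sequences in digraphs.
\emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.

\bibitem{Pok} A.~Pokrovskiy.
Notes on embedding trees in graphs with $O(|T|)$-sized covers.
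arXiv:2409.15189, 2024.

\bibitem{PVW} A.~Pokrovskiy, L.~Versteegen and E.~Williams.
Embedding trees using minimum and maximum degree conditions.
arXiv:2512.16799, 2025.

\bibitem{RS} O.~Riordan and A.~Scott.
A short proof of the Erd\H os--S\'os Conjecture. arXiv:2609.15893, 2026.

\bibitem{Wood} D.~R.~Wood.
The Erd\H os--S\'os Theorem. arXiv:2609.17877, 2026.

\end{thebibliography}

\end{document}
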